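# Stable limits and large deviations for nonconventional sums of dependent variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the sums $S_N=\sum_{n\le N}F(Z_{q_1(n)},\dots,Z_{q_\ell(n)})$ for a stationary process $Z$ and polynomial times $q_j$. For the times $n,2n,\dots,\ell n$, Kifer and Varadhan proved stable limit theorems and a large deviation principle when the $Z_n$ are independent. We remove independence from both results and allow general polynomial times. The stable limit theorem permits clustering of extremes, identifies the limit, and holds under a sharp condition on the slowly varying part of the tail. The large deviation principle holds for every $\psi$-mixing process, with no rate of mixing. We also show that dependence can produce a first-order phase transition, already for a finite Markov chain and the times $n,2n$.

## 1. Introduction and results

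Throughout, $(Z_n)_{n\in\mathbb Z}$ is stationary, $q_1,\dots,q_\ell$ are nonconstant integer-valued polynomials, $[N]=\{1,\dots,N\}$, and
$$Y_n=F(Z_{q_1(n)},\dots,Z_{q_\ell(n)}),\qquad S_N=Y_1+\dots+Y_N.$$

### 1.1 Previous results

The central limit theorem for $S_N$ is known for weakly dependent $Z$ [KV1] and arbitrary polynomial times [HK]. Much less is known about two other basic limit theorems.

**Stable limits.** Kifer and Varadhan [KV3] treat polynomials $F$ of i.i.d. variables with tails $\sim c_\pm z^{-\alpha}(\log z)^k$, $k\ge0$. Their times are $q_j(n)=jn$, or $q_j(n)=n+j-1$, in which case the summands are stationary. We know of no stable limit theorem for dependent $Z$ with the times $jn$, $\ell\ge2$.

**Large deviations.** In [KV2] the large deviation principle (LDP) is proved for Markov chains and hyperbolic systems when just one time is linear and the others grow successively faster. For the times $jn$ it is proved for i.i.d. sequences, and the free energy is shown to be differentiable. The Markov case is deferred there to another paper, which to our knowledge has not appeared.

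Carinci, Chazottes, Giardinà and Redig [CCGR, §2, Question 3] ask whether the rate function exists for a shift-invariant Gibbs measure. They settle the Bernoulli case with $\ell=2$; see [CR, BHL] for related multiplicative models. Hafouta [H] records that the LDP for the times $jn$ was known only for i.i.d. sequences, and proves moderate deviations and concentration bounds under dependence.

For the times $jn$, both [KV2] and [KV3] split $\mathbb N$ into multiplicative orbits that carry independent subsums. Dependence between $Z_n$ and $Z_{n+1}$ couples all these orbits. We work instead with the affine group, which contains both translations and dilations.

### 1.2 The local model

Let $G$ be the group of maps $g(x)=s(g)x+g(0)$ with $s(g)\in\mathbb Q_{>0}$ and $g(0)\in\mathbb Q$. Write $g\prec g'$ if $g(x)<g'(x)$ for large $x$. For an integer $K\ge0$ put
$$G_K=\{g\in G:\ q_i-q_j\circ g\text{ is a constant integer in }[-K,K]\text{ for some }i,j\}.$$
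This set contains $\mathrm{id}$, and it is finite by Lemma 1 below.

Take an independent copy of $Z$ for each class of $\mathbb Q[x]$ modulo $\mathbb Z$. This gives variables $\hat Z_P$, $P\in\mathbb Q[x]$, such that each sequence $(\hat Z_{P+k})_{k\in\mathbb Z}$ has the law of $Z$. Define
$$\hat Y_g=F(\hat Z_{q_1\circ g},\dots,\hat Z_{q_\ell\circ g}),\qquad Y=\hat Y_{\rm id}.$$

### 1.3 Stable limits

Let $Z_n=(X_n,L_n)$ take values in a product of two Euclidean spaces. The part $X_n$ will be heavy-tailed and the part $L_n$ lighter. Let $F$ be a real $\ell$-linear form, and let $p\ge1$ be the largest number of $X$-coordinates in a monomial of $F$. Thus $Y_n$ is an arbitrary finite sum of products of heavy and light observables.

Put $R=1\vee|X_0|$. Let $T_s(z)$ be the probability that a product of $s$ independent copies of $R$ exceeds $z$, and write $T=T_1$. Convergence of measures on $\mathbb R^k\setminus\{0\}$ means convergence of the integrals of all bounded continuous functions that vanish near $0$.

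We assume the following, for some $\alpha\in(0,2)$ and $\alpha'>\alpha$.

* **(H1)** $T$ is regularly varying of index $-\alpha$, and $E|L_0|^{\alpha'}<\infty$. For each $k$, the measures $P(z^{-1}(X_0,\dots,X_k)\in\cdot)/T(z)$ converge as $z\to\infty$.
* **(H2)** $Z_n=f((\omega_{n+i})_{i\in\mathbb Z})$ for a stationary process $\omega$ with $\beta$-mixing coefficients $\beta(r)$. There are variables $Z_n^{(r)}=f_r(\omega_{n-r},\dots,\omega_{n+r})$ such that $\beta(r)+E(1\wedge|Z_0-Z_0^{(r)}|)$ decays faster than every power of $r$.
* **(H3)** For some nonincreasing summable sequence $\gamma\ge0$,
$$P(|X_0||X_k|>z^2)\le\gamma(k)T(z)+Cz^{-\alpha'}\qquad(k\ge1,\ z\ge1).$$
* **(H4)** Either $p=1$, or $T_2(z)/T(z)$ has a limit in $(0,\infty]$.

By Fatou's lemma, (H4) holds whenever $ER^\alpha=\infty$. This includes all the tails in [KV3]. By [FK, Theorem 3], applied to $\log R$, the limit in (H4) can only be $2ER^\alpha$.

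Choose $b_N$ with $NT_p(b_N)\to1$, and put
$$h(y)=\frac y{1+y^2},\qquad a_N=b_NEh(Y/b_N),\qquad \xi_N(t)=\frac{S_{\lfloor Nt\rfloor}-\lfloor Nt\rfloor a_N}{b_N}.$$

**Theorem A.** *Assume (H1)–(H4), and assume that $q_i-q_j$ is nonconstant for $i\ne j$.*

*(i) For every finite $H\subset G$, the measures $NP(b_N^{-1}(\hat Y_g)_{g\in H}\in\cdot)$ converge to a measure $\nu_H$. The finite-dimensional distributions of $(\xi_N(t))_{t\in[0,1]}$ converge to those of an $\alpha$-stable process $\xi$. For $u=\sum_ju_j1_{(0,t_j]}$ we have $E\exp(i\sum_j u_j\xi(t_j))=e^{\Psi(u)}$, where $\Psi=\lim_K\Psi_K$ and*
$$\Psi_K(u)=\frac1M\sum_{r=1}^M\int_0^1\!\!\int\Big[(e^{iu(t)y_{\rm id}}-1)\,e^{i\sum_{g\in G_K(r)}u(s(g)t)y_g}-iu(t)h(y_{\rm id})\Big]\nu_{G_K}(dy)\,dt.\tag{1}$$
*Here $M$ is a common denominator of the slopes in $G_K$, and $G_K(r)=\{g\in G_K:g\prec\mathrm{id},\ g(r)\in\mathbb Z\}$.*

*(ii) Suppose also that $\gamma\equiv0$, and that there is no identity $q_i(x)=q_j(x+b)$ with $i\ne j$ and $b\in\mathbb Z$. Then $\Psi=\Psi_0$, and $\xi_N\Rightarrow\xi$ in the $J_1$ topology of $D[0,1]$. The limit is nondegenerate if $\nu_{\{\rm id\}}\ne0$.*

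**Polynomials.** Let $F$ be a polynomial in the values of a real process $U_n$ at the times $q_j(n)$, and let $d$ be its largest degree in a single variable. Take $X_n=U_n^d$ and $L_n=(1,U_n,\dots,U_n^{d-1})$. If $U$ satisfies the hypotheses with an index $\alpha_0\in(0,2d)$, then $Z$ satisfies them with $\alpha=\alpha_0/d$. In this case $\nu_{\{\rm id\}}\ne0$, as shown after Lemma 3. So Theorem A(ii) contains the limit theorem for $S_N$ in the arithmetic progression case of [KV3].

Section 6 verifies the hypotheses for continued fraction digits, stochastic recursions and singular observables of the doubling map. It also shows that (H4) is sharp. Without the extra assumptions in (ii), the limit may be degenerate and $J_1$ convergence may fail, even for $\ell=1$ [AT].

### 1.4 Large deviations

Now let $Z_n$ take values in a Polish space $\mathcal E$. The process is *$\psi$-mixing* if
$$\psi(k)=\sup\Big\{\Big|\frac{P(A\cap B)}{P(A)P(B)}-1\Big|:\ A\in\sigma(Z_i,i\le0),\ B\in\sigma(Z_i,i\ge k)\Big\}\to0,$$
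where the supremum is over events of positive probability. Stationary Markov chains satisfying the strong Doeblin condition of [KV2] are $\psi$-mixing [KV2, §3.1].

**Theorem B.** *Let $Z$ be $\psi$-mixing, let $q_1,\dots,q_\ell$ be any nonconstant integer-valued polynomials, and let $F:\mathcal E^\ell\to\mathbb R^k$ be bounded and measurable. Then*
$$\Lambda_F(\lambda)=\lim_{N\to\infty}\frac1N\log Ee^{\langle\lambda,S_N\rangle}$$
*exists for every $\lambda$, and $S_N/N$ satisfies the full LDP with the good convex rate function $\Lambda_F^*(x)=\sup_\lambda(\langle\lambda,x\rangle-\Lambda_F(\lambda))$.*

*The same holds for continuous $F$ when $Z_n$ is the orbit of a point of a topologically mixing subshift of finite type, distributed according to the Gibbs measure of a Hölder potential.*

*In both cases, if $\mathcal E$ is compact, the empirical measures $\frac1N\sum_{n\le N}\delta_{(Z_{q_1(n)},\dots,Z_{q_\ell(n)})}$ satisfy the LDP in the weak topology, with rate function $\mu\mapsto\sup_{F\in C(\mathcal E^\ell)}(\int F\,d\mu-\Lambda_F(1))$.*

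This settles the case deferred in [KV2] and the existence question in [CCGR]. By symbolic coding it also covers mixing Axiom A basic sets.

In [KV2] the lower bound comes from differentiability of $\Lambda_F$. Under dependence, differentiability can fail.

**Theorem C.** *There are an eight-state stationary Markov chain $Z$, whose three-step transition probabilities are all positive, and a real function $F$ with the following property. For $S_N=\sum_{n\le N}F(Z_n,Z_{2n})$, the function $\Lambda_F$ is not differentiable. Consequently the rate function is affine on a nondegenerate interval.*

## 2. Collisions of polynomial times

Put $D(n,m)=\min_{i,j}|q_i(n)-q_j(m)|$. The next lemma is a variant of the density results in [HK, §4].

**Lemma 1.** *Fix $K$. The set $G_K$ is finite. There are sets $\mathcal X_N\subset[N]$ of size $o(N)$ such that, if $n\in[N]\setminus\mathcal X_N$, $m\in[N]$ and $D(n,m)\le K$, then $m=g(n)$ for some $g\in G_K$.*

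*Proof.* It suffices to treat one equation $P(n)=Q(m)$, where $P=q_i-k$, $Q=q_j$ and $|k|\le K$.

If the degrees differ, the variable of the polynomial of higher degree is $o(N)$, so there are $o(N)$ solutions. If the leading coefficients have opposite signs, there are finitely many solutions.

Otherwise let $e$ be the common degree. There are unique reals $a>0$ and $b$ such that the coefficients of $x^e$ and $x^{e-1}$ in $P(x)-Q(ax+b)$ vanish. Hence at most one $g\in G$ satisfies $P=Q\circ g$, and $G_K$ is finite.

Along solutions with $n\to\infty$ we have $m\sim an$ and $Q(m)-Q(an+b)=O(n^{e-2})$. The mean value theorem gives $m-an-b\to0$. If $a$ is irrational, such $n$ have density zero by Weyl's equidistribution theorem. If $a$ is rational, then so is $b$, and $m=an+b$ for all large solutions. In that case either $P(x)=Q(ax+b)$ identically, or there are finitely many solutions. ∎

## 3. Proof of Theorem A

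We use three standard facts.

* Each $T_s$ is regularly varying of index $-\alpha$ [EG]. In particular $b_N=N^{1/\alpha+o(1)}$.
* *Karamata's theorem:* $\int_0^bzT_p(z)\,dz\sim b^2T_p(b)/(2-\alpha)$.
* *Breiman's lemma* [BDM, Proposition A.1]: suppose that $P(V/z\in\cdot)/T_s(z)\to\mu$, and that $A$ is an independent random matrix with a finite moment of order greater than $\alpha$. Then $P(AV/z\in\cdot)/T_s(z)\to E[\mu\circ A^{-1}]$.

We also use a *comparison principle*, proved by conditioning. An inequality $P(V>z)\le\sum_ic_iP(V_i>z)$ that holds for all $z>0$ remains true when all the variables are multiplied by an independent nonnegative factor.

We write $O(N^{-\infty})$ for a quantity that decays faster than every power of $N$.

### 3.1 Three lemmas

**Lemma 2 (decoupling).** *Fix $\eta>0$. Let $B\subset[N]$, and partition $\{q_j(n):n\in B,\ j\le\ell\}$ into sets $I_1,I_2,\dots$ at mutual distances at least $N^\eta$. Let $\Phi$ be bounded by $C$ and $C$-Lipschitz for the $\ell^1$ norm. If the families $(Z_i)_{i\in I_a}$ are made independent, each keeping its law, then $E\Phi((Y_n)_{n\in B})$ changes by $O(N^{-\infty})$, uniformly in $B$, the partition and $\Phi$.*

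*Proof.* Replace $Z$ by $Z^{(r)}$, with $r=\lfloor N^\eta/3\rfloor$, in both models. At most $\ell N$ indices occur. Given $A$, choose $A'$ so large that all of them satisfy $|Z_i|\le N^{A'}$ outside an event of probability $O(N^{-A})$. By (H2), for any $A''$, they all satisfy $|Z_i-Z_i^{(r)}|\le N^{-A''}$ outside an event of probability $O(N^{-\infty})$. Since $F$ is a polynomial, the replacement costs $O(N^{-\infty})$.

Split the indices into maximal runs whose consecutive gaps are less than $N^\eta$. Each run lies in a single $I_a$. In both models, the joint law of the $Z_i^{(r)}$ is within total variation distance $\ell N\beta(r)$ of the product of the laws of the runs. ∎

**Lemma 3 (joint tails).** *For finite $H\subset G$, the measures $P(z^{-1}(\hat Y_g)_{g\in H}\in\cdot)/T_p(z)$ converge to a measure $\nu_H$, homogeneous of degree $-\alpha$. For continuous $f$ with $|f(y)|\le C(1\wedge|y|^2)$,*
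$$NEf\big(b_N^{-1}(\hat Y_g)_{g\in H}\big)\to\int f\,d\nu_H.$$

The proof uses geometric means as in [KV3, Lemma 4.3]. For related results on products see [DM].

*Proof.* Write $(\hat Y_g)_{g\in H}=Q(V_1,\dots,V_r)$. Here the $V_c$ are independent copies of a window $(Z_0,\dots,Z_k)$, one for each class modulo $\mathbb Z$ of the polynomials $q_j\circ g$. Since the differences $q_i-q_j$ are nonconstant, a monomial of $Q$ contains at most one coordinate of each $V_c$. At most $p$ of its factors are $X$-coordinates.

Put $\rho_c=1\vee|V_c|$, so that $P(\rho_c>z)\le CT(z)$ for all $z>0$. It suffices to prove convergence for bounded Lipschitz $f\ge0$ vanishing near $0$. Homogeneity then follows from regular variation of $T_p$, and the last assertion from Karamata's theorem.

*Case 1: $p=1$ or $ER^\alpha=\infty$.* Call a variable *negligible* if its tail is $o(T_p)$. For $p\ge2$, Fatou's lemma gives $T_{p-1}=o(T_p)$. Hence a product of at most $p-1$ of the $\rho_c$ with an independent factor having a moment of order greater than $\alpha$ is negligible. This follows from Breiman's lemma, or from Markov's inequality if there is no factor $\rho_c$.

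Write $Q=Q_0+\sum_{|J|=p}Q_J$, where $Q_J$ collects the monomials that have an $X$-coordinate from each $V_c$, $c\in J$. Then $Q_0$ is negligible.

For $J\ne J'$, the variable $(|Q_J||Q_{J'}|)^{1/2}$ is also negligible. Indeed, consider the geometric mean of two monomials. Each $c\in J\cap J'$ contributes at most $\rho_c$, and by Hölder's inequality every other $c$ contributes a factor with a moment of order greater than $\alpha$.

So, outside an event of probability $o(T_p(z))$, the term $Q_0$ and all but at most one of the $Q_J$ have norm at most $\varepsilon z$. There $|f(Q/z)-\sum_Jf(Q_J/z)|\le C\varepsilon$. For small $\varepsilon$ this difference vanishes unless some $|Q_J|\ge c_fz$, which has probability $O(T_p(z))$. Hence
$$Ef(Q/z)=\sum_JEf(Q_J/z)+o(T_p(z)).$$

Let $V_c'$ be the $X$-part of $V_c$. Then $Q_J=A_J(\bigotimes_{c\in J}V'_c)$, where $A_J$ is an independent random matrix with a moment of order $\alpha'$. By Breiman's lemma it remains to treat the tensor product, and we may assume $p\ge2$.

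For continuous $f_c\ge0$ on the unit sphere, define finite measures on $(0,\infty)$ by
$$m_c(dx)=E[f_c(V'_c/|V'_c|);\ |V'_c|\in dx].$$
By (H1), $m_c(z,\infty)/T(z)\to\sigma(f_c)$ for a finite measure $\sigma$ on the sphere. So for each $\varepsilon$ there is $z_\varepsilon$ with
$$|m_c(z,\infty)-\sigma(f_c)T(z)|\le\varepsilon T(z)+C1_{z<z_\varepsilon}\qquad(z>0).$$
In the multiplicative convolution of the $m_c$, replace the factors one at a time by $\sigma(f_c)\,\mathrm{Law}(R)$. The tail at $z$ changes by at most $C\varepsilon T_p(z)+CT_{p-1}(z/z_\varepsilon)$. Therefore
$$\frac1{T_p(z)}E\Big[\prod_{c\in J} f_c\Big(\frac{V_c'}{|V_c'|}\Big);\ \prod_{c\in J}|V'_c|>z\Big]\to\prod_{c\in J}\sigma(f_c).$$
Together with regular variation of $T_p$, this gives the required convergence for the tensor product.

*Case 2: $T_2/T\to2ER^\alpha<\infty$.* Here $T_2\le CT$ on $(0,\infty)$, so $T_s\le C_sT$ by comparison. Let $R'$ be an independent copy of $R$, and put
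$$\Delta_v(z)=P(RR'>z,\ R>v,\ R'>v).$$
Since $P(RR'>z,\ R\le v)/T(z)\to E[R^\alpha;R\le v]$, we get $\Delta_v(z)/T(z)\to2E[R^\alpha;R>v]$. Also $\Delta_v$ decreases in $v$ and $\Delta_v\le T(v)^2$. It follows that
$$\varepsilon_v:=\sup_{z>0}\Delta_v(z)/T(z)\to0\qquad(v\to\infty).$$
Conditioning on all factors but one at a time gives
$$P\Big(\prod_c\rho_c>z,\ \text{at least two of the }\rho_c\text{ exceed }v\Big)\le C\varepsilon_vT(z).$$
As $|Q|\le C\prod_c\rho_c$, for large $z$ we obtain
$$Ef(Q/z)=\sum_cE[f(Q/z);\ \rho_{c'}\le v\text{ for all }c'\ne c]+O(\varepsilon_vT(z)).$$

Write $Q=A_cV_c+B_c$, where $A_c$ and $B_c$ depend on the other windows. They are bounded on the $c$-th event. Let $\mu$ be the limit of $P(V_c/z\in\cdot)/T(z)$, which exists by (H1). Letting $z\to\infty$ and then $v\to\infty$ gives
$$Ef(Q/z)/T(z)\to\sum_cE\int f(A_cx)\,\mu(dx).$$
The limit is finite because $T_r\le CT$. The same argument gives $T_p/T\to p(ER^\alpha)^{p-1}$, which completes the proof. ∎

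For a polynomial in a real process $U$, the proof shows that $\nu_{\{\rm id\}}(|y|>1)$ is a positive multiple of $\sum_JE|A_J|^\alpha$ or of $\sum_cE|A_c'|^\alpha$. Here $A_J$ is the coefficient of $\prod_{c\in J}U_c^d$ in $F$, and $A'_c$ is the coefficient of $U_c^d$. Some coefficient is a nonzero polynomial in independent variables with infinite support. So $\nu_{\{\rm id\}}\neq0$.

Put $y_n=Y_n/b_N$ and $w_n=1\wedge|y_n|$. Set $\gamma(0)=1$.

**Lemma 4 (pairs).** *There is $\kappa\in(0,1)$ such that, for every fixed $\eta\in(0,\frac12)$ and all $n,m\in[N^{2\eta},N]$,*
$$(Ew_n)^2+(a_N/b_N)^2\le CN^{-1-\kappa},\qquad Ew_nw_m\le\frac{C\gamma(D(n,m))}N+CN^{-1-\kappa}.\tag{2}$$

*Proof.* For large $N$, the indices $q_1(n),\dots,q_\ell(n)$ are more than $2N^\eta$ apart. By Lemma 2 we may therefore replace $Y_n$ by $Y$ in expectations of bounded Lipschitz functions of $y_n$.

Choose $\theta$ with $\alpha/2<\theta<1\wedge\alpha$. Then $E(1\wedge|Y/b_N|)\le b_N^{-\theta}E|Y|^\theta$, which gives the first bound. Lemma 3 gives $Ew_n^2\le C/N$, so the case $D(n,m)=0$ follows from the Cauchy–Schwarz inequality.

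Let $D=D(n,m)\ge1$. Link two of the $2\ell$ indices of $Y_n$ and $Y_m$ when their distance is less than $N^\eta$. The resulting groups are singletons, or pairs with one index from each summand. By Lemma 2 we may assume that the groups are independent.

The geometric mean of the moduli of a monomial of $Y_n$ and a monomial of $Y_m$ is then a product of at most $2\ell$ independent factors. At most $p$ of them involve two $X$-coordinates. Each of these is bounded by a copy of $(|X_0||X_k|)^{1/2}$ with $k\ge D$. By Hölder's inequality, the other factors have uniformly bounded moments of some order $\alpha_1\in(\alpha,2\wedge\alpha')$.

Let $\Theta\ge1$ have tail $1\wedge Cz^{-\alpha_1}$, with $C$ large. By (H3), the factors of the first kind have tails at most $\gamma(D)T(z)+P(\Theta>z)$ for all $z>0$. The others have tails at most $P(\Theta>z)$.

Apply the comparison principle to each factor and expand. Every term containing a factor $\gamma(D)$ is at most $C\gamma(D)T_p(z)$, by Breiman's lemma. The one remaining term is at most $Cz^{-\alpha_2}$, for a fixed $\alpha_2\in(\alpha,\alpha_1)$. Hence, in the decoupled model,
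$$P(|Y_nY_m|^{1/2}>z)\le C\gamma(D)T_p(z)+Cz^{-\alpha_2}.$$
Since $w_nw_m\le1\wedge(|Y_nY_m|/b_N^2)$, Karamata's theorem bounds its expectation by $C\gamma(D)/N+Cb_N^{-\alpha_2}$. This proves (2) with $\kappa$ independent of $\eta$. ∎

From now on $\eta=\kappa/(8\ell)$ and $n_0=\lceil N^{2\eta}\rceil$. With $\theta=\alpha/(2\ell)<1$, Hölder's inequality gives $\sup_nE|Y_n|^\theta<\infty$. Thus
$$E\Big(\sum_{n<n_0}|y_n|\Big)^\theta\le N^{2\eta-1/(2\ell)+o(1)}\to0.$$
Also $n_0a_N/b_N\to0$. We therefore discard the summands with $n<n_0$. In the rest of Section 3, the indices $n,m$ lie in $[n_0,N]$.

For large $N$ each $q_j$ is injective on this range. So for given $n$ and $k$,
$$\#\{m:D(n,m)=k\}\le2\ell^2.\tag{3}$$

### 3.2 Finite-dimensional convergence

We telescope the characteristic function, in the spirit of the stationary theory in [BJMW]. Fix $u$ and $K$, and put
$$W_n=u(n/N)\frac{Y_n-a_N}{b_N},\qquad\phi_n=E\exp\Big(i\sum_{m\le n}W_m\Big),\qquad\bar\gamma(K)=\sum_{k>K}\gamma(k).$$
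We must find $\lim\phi_N$. In this subsection the constants $C$ depend on $u$ only through $\sup|u|$, and they do not depend on $K$.

We have $|e^{iW_n}-1|\le C\bar w_n$, where $\bar w_n=w_n+|a_N|/b_N$. The variables $\bar w_n$ also satisfy (2).

Split the indices $m<n$ into three sets:

* $\mathcal N$ consists of those with $D(n,m)\le K$;
* $\mathcal U$ consists of those outside $\mathcal N$ with $D(m,m')<N^\eta$ for some $m'\in\mathcal N\cup\{n\}$;
* $\mathcal F$ consists of the rest.

By (3), $|\mathcal U|=O_K(N^\eta)$. Write $W_{\mathcal N},W_{\mathcal U},W_{\mathcal F}$ for the corresponding sums, and put
$$c_n=E[(e^{iW_n}-1)e^{iW_{\mathcal N}}].$$

**Estimate of $c_n$.** Let $v=u(n/N)$. By Lemma 2 and the definition of $a_N$,
$$Ee^{ivy_n}=1+iv\frac{a_N}{b_N}+E[e^{ivy_n}-1-ivh(y_n)]+O(N^{-\infty}).$$
The last expectation is $O(1/N)$, and $(a_N/b_N)^2=o(1/N)$. Multiplying by $e^{-iva_N/b_N}$ gives
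$$E(e^{iW_n}-1)=E[e^{ivy_n}-1-ivh(y_n)]+o(1/N).$$
The rest of $c_n$ is $E(e^{iW_n}-1)(e^{iW_{\mathcal N}}-1)$. By (2) and (3) its modulus is at most $C/N+O_K(N^{-1-\kappa})$. Removing the centering constants from it costs $O_K(N^{-1-\kappa})$. Hence $|c_n|\le C/N$ for large $N$, and uniformly in $n$,
$$c_n=E\Big[(e^{ivy_n}-1)e^{i\sum_{m\in\mathcal N}u(m/N)y_m}-ivh(y_n)\Big]+o(1/N).\tag{4}$$

**The recursion.** We have
$$\phi_n-\phi_{n-1}=E[(e^{iW_n}-1)e^{i(W_{\mathcal N}+W_{\mathcal U}+W_{\mathcal F})}].$$
Deleting $W_{\mathcal U}$ costs at most
$$C\sum_{m\in\mathcal U}E\bar w_n\bar w_m\le C\bar\gamma(K)/N+O_K(N^{\eta-1-\kappa}).$$
By Lemma 2, what remains is $c_nEe^{iW_{\mathcal F}}+O(N^{-\infty})$. Moreover
$$|Ee^{iW_{\mathcal F}}-\phi_{n-1}|\le C\sum_{m\in\mathcal N\cup\mathcal U}E\bar w_m=O_K(N^{\eta-1/2}).$$
Thus $|\phi_n-(1+c_n)\phi_{n-1}|\le(C\bar\gamma(K)+o(1))/N$. Iterating, and using $|c_n|\le C/N$, we get
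$$\Big|\phi_N-\exp\sum_nc_n\Big|\le C\bar\gamma(K)+o(1).\tag{5}$$

**The limit of $\sum c_n$.** Fix $\delta>0$, and let $n\ge\delta N$ with $n\notin\mathcal X_N$. For large $N$, Lemma 1 shows that $g\mapsto g(n)$ is a bijection from $G_K(n)$ onto $\mathcal N$. The set $G_K(n)$ depends only on $n\bmod M$. For all but boundedly many $n$, we have $u(g(n)/N)=u(s(g)n/N)$ for every $g\in G_K(n)$.

Consider the polynomials $q_j\circ g$ with $g\in G_K(n)\cup\{\rm id\}$. Any two of them either differ by an integer constant or have values at $n$ at least $N^\eta$ apart. So Lemma 2 allows us to replace $(Y_{g(n)})_g$ by $(\hat Y_g)_g$ in (4).

Only finitely many integrands occur in (4), and each is continuous and $O(1\wedge|y|^2)$. By Lemma 3, $Nc_n$ is uniformly close to the inner integral in (1) with $t=n/N$ and $r\equiv n \pmod M$. The excluded $n$ contribute $O(\delta)+o(1)$ to $\sum c_n$. Therefore $\sum_nc_n\to\Psi_K(u)$.

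**Conclusion.** Replacing $K$ by $K'>K$ changes $c_n$ by at most $(C\bar\gamma(K)+o(1))/N$, by (2) and (3). Hence $|\Psi_{K'}-\Psi_K|\le C\bar\gamma(K)$. So $\Psi_K$ converges, locally uniformly in the coefficients $u_j$, to a continuous function $\Psi$. If $\gamma(k)=0$ for $k\geq1$, then $\Psi=\Psi_0$.

By (5), $\phi_N\to e^{\Psi(u)}$, and Lévy's continuity theorem gives finite-dimensional convergence. Homogeneity of the $\nu_H$ gives, for $a>0$,
$$\Psi(au)=a^\alpha\Psi(u)+i\int_0^1u\,dt\int\big(h(ay)-ah(y)\big)\,\nu_{\{\rm id\}}(dy).$$
The last term is linear in $u$, so the limit laws are $\alpha$-stable. This proves (i).

### 3.3 Convergence in $J_1$

Assume the hypotheses of (ii). Let $\tau_\varepsilon(y)=(-\varepsilon)\vee(y\wedge\varepsilon)$ for $0<\varepsilon\le1$.

**Small jumps.** We claim that
$$\limsup_{N\to\infty}E\Big[1\wedge\max_k\Big|\sum_{n\le k}\big(\tau_\varepsilon(y_n)-E\tau_\varepsilon(y_n)\big)\Big|\Big]\le C\varepsilon^{1-\alpha/2}.\tag{6}$$

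As in [KV3, Lemma 6.1], use (3) to colour the indices with boundedly many colours so that $D(n,m)\ge1$ for distinct indices of the same colour. It suffices to prove (6) within one colour. There $Ew_nw_m\le CN^{-1-\kappa}$ for $n\ne m$.

Put $\zeta=N^{-\kappa/4}$, and write $\tau_\varepsilon(y_n)=y_n'+y_n''$ with $y'_n=\tau_\zeta(y_n)$.

For $\theta<\alpha$ close enough to $\alpha$, and some $\kappa'\in(0,\kappa/2)$,
$$E(y_n')^2\le\zeta^{2-\theta}b_N^{-\theta}E|Y|^\theta+O(N^{-\infty})\le CN^{-1-\kappa'}.$$
For $n\neq m$, the covariance of $y'_n$ and $y'_m$ is $O(N^{-1-\kappa})$ by (2). It is $O(N^{-\infty})$ when $D(n,m)\ge N^\eta$, by Lemma 2. So the sum of the $y'_n$ over any interval $I$ has variance at most $C|I|N^{-1-\kappa'}$. By the Rademacher–Menshov dyadic decomposition, the maximum of the centred partial sums has second moment $O(N^{-\kappa'}\log^2N)$.

Next let $\tilde y_n$ be mutually independent variables, independent of $Z$, with $\tilde y_n$ distributed as $y''_n$. Put
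$$\Phi(x)=1\wedge\max_k\Big|\sum_{n\le k}(x_n-Ey''_n)\Big|.$$
In $E\Phi(y'')$, replace $y_n''$ by $\tilde y_n$ one index at a time, in decreasing order of $n$.

At step $n$, let $\Delta(x)$ be the increment of $\Phi$ when its $n$-th coordinate goes from $0$ to $x$. Let $\Delta^\circ(x)$ be the same increment after the coordinates $m<n$ with $D(n,m)<N^\eta$ have been set to $0$. Since $\Phi$ is $1$-Lipschitz for the $\ell^1$ norm,
$$|\Delta(x)-\Delta^\circ(x)|\le2\sum_{m<n,\ D(n,m)<N^\eta}|x|\wedge|y''_m|.$$
Lemma 2 gives $E\Delta^\circ(y''_n)=E\Delta^\circ(\tilde y_n)+O(N^{-\infty})$. Since $y''_m\ne0$ implies $w_m>\zeta$,
$$E(|y''_n|\wedge|y''_m|)+E(|\tilde y_n|\wedge|y''_m|)\le\zeta^{-2}(Ew_nw_m+Ew_nEw_m)\le CN^{-1-\kappa/2}.$$
The total cost of the replacements is therefore $O(N^{\eta-\kappa/2})=o(1)$.

Finally, by Doob's inequality and Lemmas 2 and 3,
$$E\Phi(\tilde y)\le2\Big(\sum_nE\tau_\varepsilon(y_n)^2\Big)^{1/2}\le C\varepsilon^{1-\alpha/2}+o(1).$$
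This proves (6). The two centerings differ by $|E\tau_\varepsilon(y_n)-a_N/b_N|\le C_\varepsilon/N$, because $|\tau_\varepsilon(y)-h(y)|\le C_\varepsilon(1\wedge y^2)$.

**Large jumps.** Call $n$ *big* if $|y_n|>\varepsilon$. This has probability at most $C_\varepsilon/N$. We bound the probability that there are two big indices with $0<|n-m|\le\delta N$, in three cases.

* If $D(n,m)\ge N^\eta$, Lemma 2 gives $Ew_n^2w_m^2\le CN^{-2}$. These pairs contribute at most $C_\varepsilon\delta$.
* Pairs with $1\le D(n,m)<N^\eta$ contribute at most $C_\varepsilon N^{\eta-\kappa}$, by (2) and (3).
* If $D(n,m)=0$, then either $n\in\mathcal X_N$ or $m=g(n)$ with $g\in G_0$. In the latter case the hypothesis on the $q_j$ forces $s(g)\ne1$, so $n\le C\delta N+C$. The probability that some such $n$ is big is at most $C_\varepsilon\delta+o(1)$.

So, with probability at least $1-C_\varepsilon\delta-o(1)$, the big times $n/N$ are more than $\delta$ away from each other and from $0$ and $1$. On this event, cut $[0,1]$ at the big times and subdivide into intervals with lengths in $(\delta,2\delta]$. The oscillation of $\xi_N$ on each half-open interval is at most twice the maximum in (6), plus $C_\varepsilon(\delta+1/N)$.

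Letting $N\to\infty$, then $\delta\to0$, then $\varepsilon\to0$, we obtain the modulus condition for $J_1$ tightness [Bi, Theorem 13.2]. The variables $\sup_t|\xi_N(t)|$ are also tight. This follows from (6), since the number of big indices has bounded mean and $\max_n|y_n|$ is tight by Lemmas 2 and 3. Hence $(\xi_N)$ is tight.

Every $g\in G_0(r)$ has slope less than $1$. So for $t'<t$ with $t'/t$ close to $1$, formula (1) reduces to
$$\Psi(v1_{(t',t]})=(t-t')\int\big(e^{ivy}-1-ivh(y)\big)\,\nu_{\{\rm id\}}(dy).$$
This proves nondegeneracy when $\nu_{\{\rm id\}}\ne0$. For all $t'<t$, formula (1) gives $\Psi(v1_{(t',t]})=O(t-t')$, so $\xi$ is stochastically continuous. Therefore every subsequential limit of $\xi_N$ has the finite-dimensional distributions of $\xi$. This proves (ii). ∎

## 4. Proof of Theorem B

The main step replaces the splitting into multiplicative orbits by an approximate splitting into bounded blocks.

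**Proposition 5.** *Let $Z$ be $\psi$-mixing, let $F$ be bounded and measurable, and let $\varepsilon>0$. For large $N$ there are sets $B_N\subset[N]$ with $|B_N|\ge(1-2\varepsilon)N$, and random vectors $S_N''$, with the following properties.*

*(a) The sum $S'_N=\sum_{n\in B_N}Y_n$ satisfies*
$$e^{-\varepsilon N}\,\mathrm{Law}(S''_N)\le\mathrm{Law}(S'_N)\le e^{\varepsilon N}\,\mathrm{Law}(S''_N).$$

*(b) $S''_N$ is a sum of independent bounded vectors whose laws belong to a finite list $(\mu_A)$ that does not depend on $N$. The number of summands of type $A$ is $\rho_AN+o(N)$, for constants $\rho_A$.*

*Proof.* Choose $K$ such that $e^{-\varepsilon}\le(1-\psi(K))^\ell$ and $(1+\psi(K))^\ell\le e^\varepsilon$, with $\psi(K)<1$.

The group $G$ is solvable, hence amenable. By Følner's criterion there is a finite nonempty $\Phi\subset G$ with
$$|\Phi g\,\triangle\,\Phi|\le\varepsilon|\Phi|/|G_K|\qquad(g\in G_K).$$
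Put $H=\Phi^{-1}\Phi$. Enlarge the set $\mathcal X_N$ of Lemma 1 by a fixed finite set, so that the following hold for $n\in[N]\setminus\mathcal X_N$:

* evaluation at $n$ is strictly order preserving, with values at least $1$, on the finite set $H\cup\Phi G_KH$;
* any two polynomials $q_j\circ g$ with $g\in H$ either differ by a constant or have values at $n$ more than $K$ apart.

**The blocks.** We use minimal random labels, a device known as min-hashing [Br]. Let $(U_x)_{x\in\mathbb Q}$ be auxiliary independent uniform variables. For $x\in\mathbb Q$, let $c(x)$ be the point of $\Phi(x)=\{\varphi(x):\varphi\in\Phi\}$ with the smallest label. Define
$$B_N=\{n\in[N]\setminus\mathcal X_N:\ c(g(n))=c(n)\text{ for all }g\in G_K\}.$$
We have $c(g(n))=c(n)$ whenever the smallest label on $\Phi(n)\cup(\Phi g)(n)$ lies in the intersection of these two sets. For $n\notin\mathcal X_N$ this fails with probability $|\Phi g\triangle\Phi|/|\Phi g\cup\Phi|$. Hence
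$$E|B_N|\ge(1-\varepsilon)N-o(N).\tag{7}$$

The *blocks* are the level sets of $c$ in $B_N$. By Lemma 1, if $n$ and $m$ lie in different blocks then $D(n,m)>K$.

If $c(m)=c(n)$, then $m\in H(n)$. Define the *type* of a block with least element $n$ to be
$$A=\{g\in H:\ g(n)\text{ belongs to the block}\}.$$
There are finitely many types, and a block of type $A$ has $|A|$ elements.

**Frequencies.** Let $I_{n,A}$ be the indicator that $n$ is the least element of a block of type $A$. All but $o(N)$ values $n\in[N]$ satisfy $H(n)\cap\mathcal X_N=\emptyset$. For these $n$, the indicator $I_{n,A}$ is a fixed function of the set $\{g\in H:g(n)\in[N]\}$ and of the independent labels $(U_{g(n)})_{g\in\Phi G_KH}$.

Apart from boundedly many $n$, this set is determined by the residue of $n$ modulo a fixed integer and by which of the inequalities $s(g)n/N<1$, $g\in H$, hold. So $N^{-1}\sum_nEI_{n,A}$ converges to a limit $\rho_A$.

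Each $I_{n,A}$ shares labels with boundedly many others, so $\operatorname{Var}\sum_nI_{n,A}=O(N)$. By Chebyshev's inequality we can fix the labels, separately for each $N$, so that there are $\rho_AN+o(N)$ blocks of each type $A$. By (7), $\sum_A|A|\rho_A\ge1-\varepsilon$. Hence $|B_N|\ge(1-2\varepsilon)N$ for large $N$.

**Independence.** Split $I=\{q_j(n):n\in B_N,\ j\le\ell\}$ into maximal runs whose consecutive gaps are at most $K$. There are at most $\ell N$ runs, and each run is used by only one block.

Apply the $\psi$-mixing inequality at each gap between runs. This inequality extends from rectangles to the product $\sigma$-algebra by the monotone class theorem. It shows that the law of $(Z_i)_{i\in I}$ lies between $(1-\psi(K))^{\ell N}$ and $(1+\psi(K))^{\ell N}$ times the product of the laws of the runs.

Let $S_N''$ be the sum over $B_N$ under this product law. Then (a) holds, and the block sums are independent.

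It remains to check that the law of a block sum depends only on the type. A block of type $A$ with least element $n$ uses the indices $(q_j\circ g)(n)$, $g\in A$. The polynomials that differ from one another by constants give a translate of a configuration determined by $A$. Different such configurations are more than $K$ apart. So the claim follows from stationarity. ∎

**Lemma 6.** *Let $S_N$ be random vectors with $|S_N|\le CN$. Suppose that for each $\varepsilon>0$ there are $S'_N$ and $S_N''$ such that, for large $N$, $|S_N-S'_N|\le\varepsilon N$ and the inequalities in (a) hold. Suppose also that*
$$\Lambda_\varepsilon(\lambda)=\lim_N N^{-1}\log Ee^{\langle\lambda,S''_N\rangle}$$
*exists and is finite and differentiable everywhere. Then $\Lambda(\lambda)=\lim_N N^{-1}\log Ee^{\langle\lambda,S_N\rangle}$ exists, and $S_N/N$ satisfies the LDP with good rate function $\Lambda^*$.*

*Proof.* The upper and lower limits defining $\Lambda(\lambda)$ are both within $\varepsilon(1+|\lambda|)$ of $\Lambda_\varepsilon(\lambda)$. So $\Lambda$ exists and is finite. The large deviation upper bound follows from [DZ, Theorem 2.3.6(a)], which needs no differentiability.

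For the lower bound, let $\Lambda^*(x)<\infty$. For every $\lambda$,
$$\min_{|y-x|\le\varepsilon}\big(\langle\lambda,y\rangle-\Lambda_\varepsilon(\lambda)\big)=\langle\lambda,x\rangle-\varepsilon|\lambda|-\Lambda_\varepsilon(\lambda)\le\Lambda^*(x)+\varepsilon.$$
The function being minimized is concave in $\lambda$ and affine in $y$, and the ball is compact and convex. By the minimax theorem there is $y$ with $|y-x|\le\varepsilon$ and $\Lambda_\varepsilon^*(y)\le\Lambda^*(x)+\varepsilon$.

Since $\Lambda_\varepsilon$ is finite and differentiable, the Gärtner–Ellis theorem gives the full LDP for $S''_N/N$. Apply its lower bound to the open $\varepsilon$-ball around $y$. This yields
$$\liminf_N\frac1N\log P(|S_N/N-x|<3\varepsilon)\ge-\Lambda^*(x)-2\varepsilon.$$
As $\varepsilon$ is arbitrary, the lower bound follows. ∎

*Proof of Theorem B.* Proposition 5 gives $|S_N-S'_N|\le2\varepsilon\|F\|_\infty N$ and
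$$\Lambda_\varepsilon(\lambda)=\sum_A\rho_A\log\int e^{\langle\lambda,y\rangle}\mu_A(dy).$$
This function is real analytic. After rescaling $\varepsilon$, Lemma 6 proves the first assertion.

Under the Gibbs measure of a Hölder potential on a mixing subshift of finite type, the coordinate process is $\psi$-mixing [Bo, Chapter 1]. So is the process of its windows of any fixed length. A continuous $F$ is uniformly within $\varepsilon$ of a function of such windows. Applying Proposition 5 to that function verifies the hypotheses of Lemma 6 for $F$.

Finally let $\mathcal E$ be compact, and let $(F_i)$ be dense in $C(\mathcal E^\ell)$. The map $\mu\mapsto(\int F_i\,d\mu)_i$ is a homeomorphism from the probability measures on $\mathcal E^\ell$ onto a compact subset of $\mathbb R^{\mathbb N}$. We have proved the LDP for each finite set of coordinates. The Dawson–Gärtner theorem [DZ, Theorem 4.6.1] gives the LDP for the whole sequence, with the supremum of the finite-dimensional rate functions as its rate. This is the stated rate, because $|\Lambda_F(1)-\Lambda_{F'}(1)|\le\|F-F'\|_\infty$. ∎

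## 5. Proof of Theorem C

The connection between nonconventional sums and Ising models comes from [CCGR]. Let $J$ be a large constant. Let the spins $\sigma_n=\pm1$ be i.i.d., with $P(\sigma_n=s)$ proportional to $e^{-Js}$. Then $Z_n=(\sigma_{n-1},\sigma_n,\sigma_{n+1})$ is an eight-state Markov chain with positive three-step transition probabilities. Define $F$ by
$$F(Z_n,Z_{2n})=\sigma_{2n}(\sigma_n+\sigma_{2n-1}+\sigma_{2n+1})+\sigma_{2n}+\sigma_{2n+1}.$$

Consider the multigraph on $[2N+1]$ with edges $\{x,x+1\}$ for $x\le2N$ and $\{x,2x\}$ for $x\le N$. Put
$$\mathcal H=\sum_{\text{edges }xy}\sigma_x\sigma_y,\qquad\mathcal M=\sum_{x\le 2N+1}\sigma_x.$$
Then $S_N=\mathcal H+\mathcal M-\sigma_1$. Let $\langle\cdot\rangle$ denote expectation under the zero-field Ising measure, whose weights are proportional to $e^{J\mathcal H}$.

**Lemma 7.** *If $J$ is large enough, then $\langle\sigma_1\sigma_x\rangle\ge\frac12$ for all $N$ and $x$.*

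*Proof.* We use Peierls' argument. If $\sigma_x\ne\sigma_1$, the edges whose spins disagree contain an inclusion-minimal set $\Gamma$ that separates $x$ from $1$. Such a set is the edge boundary of a set of vertices. Flipping the spins in that set shows that all edges of a given $\Gamma$ disagree with probability at most $e^{-2J|\Gamma|}$.

It therefore suffices to show that there are at most $C^m$ such sets $\Gamma$ of size $m$, with $C$ independent of $x$ and $N$. The probability that $\sigma_x\neq\sigma_1$ is then at most $\sum_{m\ge1}C^me^{-2Jm}\le\frac14$.

*Connectedness.* We follow the parity argument of [Ti]. Define the *cells* to be the double edge between $1$ and $2$, and the closed walks $(y,2y,2y+1,2y+2,y+1,y)$ for $1\le y<N$. For $y=1$ the walk uses both edges between $1$ and $2$.

Each successive cell contains a new edge $\{y+1,2y+2\}$. So the $N$ cells are linearly independent over $\mathbb F_2$. They span the cycle space, which has dimension $3N-(2N+1)+1=N$.

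Suppose that $\Gamma=\Gamma_1\sqcup\Gamma_2$, with both parts nonempty and no cell meeting both. Then each $\Gamma_i$ meets every cell, hence every cycle, in an even number of edges. So each $\Gamma_i$ is an edge boundary. A path from $1$ to $x$ crosses one of them an odd number of times, and that part separates $1$ from $x$. This contradicts minimality.

Thus $\Gamma$ is connected for the relation of lying in a common cell. This relation has bounded degree, so at most $C^m$ such sets of size $m$ touch a given vertex. Moreover, all endpoints of edges of $\Gamma$ are within graph distance $r=2m$ of one another.

*Location.* There is a path from $x$ to $1$ through the vertices $\lfloor x/2^k\rfloor$, each edge of which touches one of these vertices. So $\Gamma$ touches some $v=\lfloor x/2^k\rfloor$. We claim that
$$k\le r+1\quad\text{or}\quad v\le2^{2r+4}.$$
This leaves $O(m)$ choices of $v$, and so completes the count.

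Suppose that both inequalities fail. An edge changes the value of a vertex by a factor of at most $2$. So the ball of radius $r$ around $v$, which contains $\Gamma$, lies in $(2^{r+4},x/4]$.

Let $2^j\le x<2^{j+1}$, and consider two paths from $x$ to $1$. The first descends by unit steps to $2^j$ and then halves repeatedly. The second descends by unit steps to $3\cdot2^{j-2}$, halves until it reaches $3$, and ends with $3,2,1$. Both paths meet $\Gamma$, and their initial descents stay above $x/4$. So the ball contains a vertex $2^i$ and a vertex $3\cdot2^{i'}$.

These vertices are joined inside the ball by a path with at most $2r$ edges. Along it, $\log_2$ of the vertex changes modulo $1$ only at unit steps, and then by at most $2^{-r-3}$. The total change is at most $2r\cdot2^{-r-3}\le\frac18$. But $\log_23$ has distance more than $0.4$ from $\mathbb Z$. This contradiction proves the claim. ∎

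Tilting by $e^{J\mathcal M}$ cancels the bias of the spins. Hence
$$\Lambda_F(J+t)-\Lambda_F(J)=\lim_N\frac1N\log\big\langle e^{t(\mathcal H+\mathcal M)}\big\rangle.$$
Condition on $\sigma_1=\operatorname{sign}t$, an event of Ising probability $\frac12$. Jensen's inequality, spin-flip symmetry and Lemma 7 give
$$\log\big\langle e^{t(\mathcal H+\mathcal M)}\big\rangle\ge-\log2+t\langle\mathcal H\rangle+|t|\langle\sigma_1\mathcal M\rangle\ge-\log2+t\langle\mathcal H\rangle+|t|N.$$
Adding the inequalities for $t$ and $-t$ yields
$$\Lambda_F(J+t)+\Lambda_F(J-t)-2\Lambda_F(J)\ge2|t|.$$
So the derivative of $\Lambda_F$ jumps by at least $2$ at $J$. On the interval $[\Lambda_F'(J-),\Lambda_F'(J+)]$, the rate function equals $Jx-\Lambda_F(J)$. ∎

## 6. Examples for Theorem A, and sharpness

**$\psi$-mixing sequences.** Let $X_0$ be regularly varying. Suppose that $\psi(1)<\infty$ and that $\psi(k)$ decays faster than every power. Then (H2) holds because $\beta\le\psi$. For $\alpha<\alpha'<2\alpha$,
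$$P(|X_0||X_k|>z^2)\le(1+\psi(1))\,(E|X_0|^{\alpha'/2})^2z^{-\alpha'}.$$
This gives (H3) with $\gamma\equiv0$. It also gives (H1), because simultaneous large values are negligible.

The continued fraction digits $d_n$ under the Gauss measure are an example, with $\alpha=1$ and $ER=\infty$. Thus $\sum_{n\le Nt}d_nd_{2n}\cdots d_{\ell n}$, centred and divided by $N(\log N)^{\ell-1}$, converges in $J_1$ to a nondegenerate $1$-stable process.

**Stochastic recursions.** Let $X_n=A_nX_{n-1}+B_n$ be stationary, where the pairs $(A_n,B_n)$ are positive, i.i.d., and satisfy the Kesten–Goldie conditions [Go]. We use only that $EA^\alpha=1$, $\varrho:=EA^{\alpha/2}<1$, $EB^\alpha<\infty$ and $T(z)\sim cz^{-\alpha}$ with $c>0$.

Write $X_k=\Pi_kX_0+X'_k$, where $\Pi_k=A_1\cdots A_k$. The pair $(\Pi_k,X_k')$ is independent of $X_0$ and has finite moments of order $\alpha$. Also $0\le X'_k\le X_k$. This representation gives (H1) and (H2). For $\alpha<\alpha'<2\alpha$,
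$$P(X_0X_k>z^2)\le P(\Pi_kX_0^2>z^2/2)+P(X_0X'_k>z^2/2)\le C\varrho^kz^{-\alpha}+Cz^{-\alpha'}.$$
So (H3) holds, and (H4) holds because $ER^\alpha=\infty$. Theorem A(i) applies, although the extremes cluster.

**The doubling map.** Let $x$ be uniform on $\mathbb R/\mathbb Z$, and put $X_n=\|2^nx-x_0\|^{-1/\alpha}$, where $\|\cdot\|$ is the distance to $0$. The point $x_0$ is arbitrary and may be periodic.

The binary digits give (H2). Near each of its finitely many singular points $y$, the vector $(X_0,\dots,X_k)$ equals $\|x-y\|^{-1/\alpha}$ times a fixed vector, plus a bounded term. This gives (H1) and (H4).

For (H3), split the circle into dyadic intervals of length $2^{-k}$. On the intervals at distance at least $2^{-k}$ from $x_0$, the variable $X_0$ is comparable to a function of the first $k$ digits, which is independent of $X_k$. These intervals contribute $O(z^{-\alpha'})$ for $\alpha'<2\alpha$.

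At most four intervals remain. Since $\|x-x_0\|\ge2^{-k}\|2^kx-2^kx_0\|$, the event $X_0X_k>z^2$ forces $2^kx$ to lie within $2^{k/2}z^{-\alpha}$ of $x_0$ or of $2^kx_0$. So these intervals contribute at most $16\cdot2^{-k/2}z^{-\alpha}$, and (H3) holds with $\gamma(k)=C2^{-k/2}$.

**Sharpness of (H4).** Let $X_n\ge1$ be i.i.d. and regularly varying of index $\alpha\in(0,2)$, and suppose that $T_2/T$ has no limit in $(0,\infty]$. Such laws exist by [KlV] and [FK, Theorem 3]. Take $F=x_1x_2-x_3$ and the times $3n$, $6n+1$, $9n+2$.

These times lie in different residue classes modulo $3$, so the $Y_n$ are i.i.d. Regular variation and dominated convergence give $P(Y>z)\sim T_2(z)$ and $P(Y<-z)\sim T(z)$. The tails are not balanced, so $S_N$ has no nondegenerate stable limit under any normalization. Hence convergence of $T_2/T$ is exactly the condition on such a law under which Theorem A holds for all multilinear $F$ and all admissible times.
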